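# Non-functoriality of cohomology under flops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birational Calabi–Yau manifolds have isomorphic cohomology groups. We prove that the isomorphisms cannot in general be chosen compatibly with composition. This holds for every coefficient ring which is not a $\mathbf Q$-algebra. It also holds for rational or real coefficients if the Poincaré pairing is to be preserved. For semismall flops over a fixed base we construct a compatible choice on rational Chow motives, and an isometric one on real Chow motives.

**Résumé.** Nous démontrons que les isomorphismes entre les cohomologies de variétés de Calabi–Yau birationnelles ne peuvent pas en général être choisis de façon fonctorielle, si l'anneau des coefficients n'est pas une $\mathbf Q$-algèbre ou si l'on exige des isométries réelles.

**Contents.** 0. Introduction — 1. Preliminaries and conventions — 2. The semismall case — 3. Flops with a hidden symmetry — 4. Obstructions to transitivity — 5. Proof of (4.2)

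## 0. Introduction

K-equivalent manifolds share many invariants, although most proofs of this produce no map between them. After Kollár's study of threefold flops [Kol], Batyrev [Bat] and Wang [W1] obtained the equality of Betti numbers in all dimensions. The motivic integration of Kontsevich and Denef–Loeser [DL] gave the equality of Hodge numbers. The integral cohomology groups are abstractly isomorphic as well; see [SS], which traces this back to [GS].

Wang [W2, §3] proposed that a K-equivalence should carry a "naturally attached" correspondence identifying the Chow motives. Lee, Lin and Wang [LLW, §0.2] ask in the same spirit for a canonical correspondence on cohomology. Correspondences which preserve the Poincaré pairing are known for ordinary flops [LLW] and for several types of stratified Mukai flops [FW]. Liu [Liu] obtained isomorphisms of motives for all semismall flops, with coefficients in any noetherian local ring, but they depend on choices.

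This article asks whether such choices can be avoided. We require only that the isomorphisms compose correctly and that they be the usual ones for biregular maps. For a Calabi–Yau manifold $X$, this would extend the action of $\operatorname{Aut}(X)$ on cohomology to the birational automorphism group $\operatorname{Bir}(X)$. The main result (4.3) shows that such an extension need not exist:

- For each prime $p$ there is an $X$ with no extension over any ring in which $p$ is not invertible. For instance, there is a twelvefold with no extension on $H^8(X,\mathbf Z)$.
- In each even dimension $n\ge 6$ there is an $X$ with no extension by isometries on $H^n(X,\mathbf R)$.

It is well known that particular constructions, such as flop functors or the analytic continuation of quantum cohomology, have monodromy. The theorem excludes every choice of isomorphisms, whether or not they come from cycles.

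The examples are small resolutions of cyclic covers of the cone over $(\mathbf P^{\ell-1})^m$. The symmetric group $\mathfrak S_m$ acts on the cone, and its subgroup $\mathfrak S_{m-1}$ acts on the resolution. The cohomology is the restriction of a virtual $\mathfrak S_m$-module, of the kind met in Stapledon's equivariant Ehrhart theory [Sta]. Extending it to an actual module is a problem of hidden symmetry in the sense of [Mat]. Over $\mathbf R$ we obstruct an isometric extension by the Hodge–Riemann relations. In characteristic $p$ we obstruct every extension by means of Young modules [Jam] and the Brauer construction [Bro]. For comparison, we first show in (2.1) that Liu's rational isomorphism can be made canonical, and isometric over $\mathbf R$. Thus the real obstruction cannot occur among semismall resolutions of one variety.

Two questions are not settled here. One is whether K-equivalent manifolds always have isomorphic rational Chow motives. The other is whether a compatible choice exists over $\mathbf Q$ when the pairing is ignored. Also, [W2] does not define "naturally attached"; what we refute, in the cases above, is its reading as functoriality.

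## 1. Preliminaries and conventions

### 1.1. Transitive systems

Varieties are defined over $\mathbf C$, and rings are commutative with unit. A birational map $\varphi\colon X\dashrightarrow X'$ of smooth projective varieties is a *K-equivalence* if $K_{Z/X}=K_{Z/X'}$ on a common resolution $Z$. Every divisorial valuation then has the same log discrepancy on $X$ and on $X'$.

A *Calabi–Yau manifold* is a connected smooth projective variety $X$ with trivial canonical bundle and with $H^i(X,\mathcal O_X)=0$ for $0<i<\dim X$. A birational map between two such manifolds is a K-equivalence, because both relative canonical divisors equal the unique member of $|K_Z|$.

**Definition 1.1.** Fix a ring $\Lambda$, a degree $i$ and a K-equivalence class of smooth projective varieties. A *transitive system* attaches to each K-equivalence $\varphi\colon X\dashrightarrow X'$ in this class a $\Lambda$-linear map
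$$T_\varphi\colon H^i(X,\Lambda)\to H^i(X',\Lambda),$$
in such a way that $T_{\psi\circ\varphi}=T_\psi\circ T_\varphi$, and that $T_\varphi=\varphi_*$ when $\varphi$ is an isomorphism.

The maps $T_\varphi$ are then invertible. If $X$ is Calabi–Yau, a transitive system gives an action of $\operatorname{Bir}(X)$ on $H^i(X,\Lambda)$ which extends that of $\operatorname{Aut}(X)$.

### 1.2. Modules over symmetric groups

Let $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ be a partition of $m$. We write $M^\lambda$ for the permutation module on the cosets of the Young subgroup $\prod\mathfrak S_{\lambda_i}\subset\mathfrak S_m$. Restriction from $\mathfrak S_m$ to $\mathfrak S_{m-1}$ is denoted by $\operatorname{Res}$, and induction in the other direction by $\operatorname{Ind}$.

Over $\mathbf R$ the irreducible modules are the Specht modules $S^\lambda$. By the branching rule, $\operatorname{Res}S^\lambda$ is the sum of the $S^\mu$, each taken once, where $\mu$ is obtained by removing a box from $\lambda$. By Young's rule, the permutation module on the $k$-element subsets of $\{1,\dots,m\}$ is
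$$\bigoplus_{0\le j\le\min(k,m-k)}S^{(m-j,j)}.$$

Over a field $\mathbf F$ of characteristic $p>0$, let $R(\mathfrak S_m)$ be the Grothendieck group of finite-dimensional modules with respect to direct sums. By the Krull–Schmidt theorem it is free on the indecomposable modules. We shall use the following theorem of James [Jam].

**Theorem 1.2.** *There are pairwise non-isomorphic indecomposable $\mathbf F\mathfrak S_m$-modules $\mathsf Y^\lambda$, indexed by the partitions of $m$, with the following property. The module $M^\lambda$ is the direct sum of one copy of $\mathsf Y^\lambda$ and of modules $\mathsf Y^\mu$ with $\mu$ strictly dominating $\lambda$.*

In particular the classes $[M^\lambda]$ are linearly independent. Moreover, for every $b$, the $[M^\lambda]$ with $\lambda_1\ge b$ span the same subgroup of $R(\mathfrak S_m)$ as the $[\mathsf Y^\lambda]$ with $\lambda_1\ge b$.

## 2. The semismall case

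In this section $f\colon X\to Y$ is a birational morphism of projective varieties, with $X$ smooth of dimension $n$. We assume that $f$ is semismall, that is, $\dim X\times_YX=n$. An *arrow* from $f$ to another such morphism $f'\colon X'\to Y'$ is a K-equivalence $\varphi\colon X\dashrightarrow X'$ which covers an isomorphism $Y\cong Y'$. We use this isomorphism to identify the bases.

**Proposition 2.1.** *To each arrow $\varphi$ one can attach an $n$-cycle $T_\varphi$ on $X\times_YX'$, with rational coefficients, such that:*

*(a) the closure of the graph of $\varphi$ has multiplicity one in $T_\varphi$;*

*(b) $T_\varphi$ is the graph of $\varphi$ when $\varphi$ is an isomorphism;*

*(c) $T_{\psi\circ\varphi}=T_\psi\circ T_\varphi$ as Chow correspondences.*

*With real coefficients, one can require in addition that $T_\varphi$ preserve the Poincaré pairing.*

The existence of an isomorphism of rational motives here is due to Liu [Liu]. We follow the reduction to local systems used there, and replace the arc-space comparison by one whose naturality is evident. The later sections do not depend on this proposition.

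Call a scheme point $\eta\in Y$ *relevant* if it has codimension $2c$ and $f^{-1}(\eta)$ has dimension $c$. Over a small smooth open subset of $\overline\eta$, the $c$-dimensional components of the fibres form a basis of a local system $L_{f,\eta}$. We recall three facts, for coefficients $\mathbf K=\mathbf Q$ or $\mathbf R$.

1. Morphisms $Rf_*\mathbf K[n]\to Rf'_*\mathbf K[n]$ are the same as $n$-cycles on $X\times_YX'$. Their composition agrees with that of Chow correspondences ([CG, §8.6], [dCM2]).
2. The perverse sheaf $Rf_*\mathbf K[n]$ is semisimple. Its decomposition by supports is canonically $\bigoplus_\eta \operatorname{IC}(\overline\eta,L_{f,\eta})$, with $\eta$ running over the relevant points ([BM], [dCM1]).
3. Poincaré duality respects this decomposition. Up to a sign depending only on $n$ and $c$, it induces on $L_{f,\eta}$ the intersection form of the fibre components inside the preimage of a transversal slice. This intersection form, multiplied by $(-1)^c$, is positive definite [dCM1].

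**Lemma 2.2.** *An arrow $\varphi$ preserves relevant points and induces isomorphisms $t_\varphi\colon L_{f,\eta}\to L_{f',\eta}$ which match the bases of components. They are compatible with composition, and they are induced by $\varphi$ in the usual way when $\varphi$ is an isomorphism.*

*Proof.* On a smooth variety, a divisorial valuation with centre $V$ of codimension $c$ has log discrepancy at least $c$. Equality holds only for $\operatorname{ord}_V$. Indeed, the valuation is reached by blowing up its successive centres [KM, Lemma 2.45]. The first divisor has log discrepancy $c$, and each further step increases the log discrepancy.

Let $\eta$ be relevant for $f$; we may assume $c>0$. Let $V$ be the closure of a $c$-dimensional component of $f^{-1}(\eta)$, so that $V$ has codimension $c$ in $X$. The centre $V'$ of $\operatorname{ord}_V$ on $X'$ maps onto $\overline\eta$. Since $f'$ is semismall, $V'$ has codimension at least $c$. The log discrepancy of $\operatorname{ord}_V$ on $X'$ is $c$, so $V'$ has codimension exactly $c$ and
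$$\operatorname{ord}_V=\operatorname{ord}_{V'}.$$
By symmetry, this equality defines a bijection between the two sets of components.

The argument applies after any étale base change of $Y$, and the bijections commute with further étale base change. Passing to the limit over the étale neighbourhoods of a geometric point above $\eta$, we get a Galois-equivariant bijection between the $c$-dimensional components of the geometric fibres. This defines $t_\varphi$. Its asserted properties follow from its description by valuations. ∎

*Proof of (2.1).* By facts 1 and 2, the sum of the intermediate extensions of the $t_\varphi$ is an $n$-cycle $T_\varphi$. It is the identity over the generic point of $Y$, which gives (a). Properties (b) and (c) follow from (2.2).

Over $\mathbf R$, give $L_{f,\eta}$ the inner product for which the components are orthonormal. By fact 3, the intersection form is $(-1)^c\langle G_f\,\cdot,\cdot\rangle$ for a positive self-adjoint automorphism $G_f$ of the local system. Its positive square root is a polynomial in $G_f$, hence is again an automorphism of the local system. Replace $t_\varphi$ by
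$$G_{f'}^{-1/2}\circ t_\varphi\circ G_f^{1/2}.$$
These maps preserve the intersection forms and are compatible with composition. They equal $t_\varphi$ at the generic point of $Y$. They also equal $t_\varphi$ when $\varphi$ is an isomorphism, since then $t_\varphi G_f=G_{f'}t_\varphi$. The resulting isomorphism $Rf_*\mathbf R[n]\to Rf'_*\mathbf R[n]$ respects the self-dualities, so it preserves the Poincaré pairing. ∎

## 3. Flops with a hidden symmetry

Fix integers $\ell\ge2$ and $m\ge3$, and put
$$n=m(\ell-1)+1,\qquad d=\ell+2.$$
Given a coefficient ring, let $A_m^j$ be the permutation $\mathfrak S_m$-module on the set
$$\Bigl\{\alpha\in\{0,\dots,\ell-1\}^m:\ \textstyle\sum_i\alpha_i=j\Bigr\}.$$
It is zero for $j<0$. This section is devoted to the following construction.

**Proposition 3.1.** *There are a Calabi–Yau manifold $X=X_{\ell,m}$ of dimension $n$ and a homomorphism $\mathfrak S_m\times\mu_d\to\operatorname{Bir}(X)$ with the following properties.*

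*(a) The subgroup $\mathfrak S_{m-1}\times\mu_d$ acts biregularly.*

*(b) The quotient $P=X/\mu_d$ is smooth and projective, and its cohomology is generated by divisor classes.*

*(c) For every ring $\Lambda$ there are isomorphisms of $\mathfrak S_{m-1}$-modules*
$$H^{2k}(P,\Lambda)\cong\bigoplus_{j=0}^{\ell}A_{m-1}^{k-j}.$$

*Proof.* Let $W=\mathbf C^\ell$. Let $C\subset\mathbf P(W^{\otimes m}\oplus\mathbf C)$ be the variety of points
$$[\,w_1\otimes\cdots\otimes w_m:z\,].$$
It is the projective cone over the Segre embedding of $\mathbf P(W)^m$, and it has dimension $n$. The group $\mathfrak S_m$ acts by permuting the tensor factors and fixing $z$.

Put $B=\mathbf P(W)^{m-1}$. Consider the subbundle
$$E=\bigl(\mathcal O_B(-1,\dots,-1)\otimes W\bigr)\oplus\mathcal O_B$$
of the trivial bundle with fibre $W^{\otimes m}\oplus\mathbf C$, and let $P\to B$ be the bundle of lines in $E$. There is a natural $\mathfrak S_{m-1}$-equivariant morphism $\pi\colon P\to C$. A nonzero decomposable tensor determines its factors up to scalars, so $\pi$ is an isomorphism away from the vertex. The fibre over the vertex is $B$.

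Write $\xi=\pi^*\mathcal O(1)$; this is the relative hyperplane class of $P\to B$. The bundle $E$ has rank $\ell+1$ and $\det E\cong K_B$. Hence
$$K_P=-(\ell+1)\xi.$$
Let $h_1,\dots,h_{m-1}$ be the hyperplane classes of the factors of $B$. By the projective bundle formula, $H^*(P,\Lambda)$ has the basis
$$h_1^{\alpha_1}\cdots h_{m-1}^{\alpha_{m-1}}\xi^j,\qquad 0\le\alpha_i\le\ell-1,\quad 0\le j\le\ell.$$
The group $\mathfrak S_{m-1}$ permutes the $h_i$ and fixes $\xi$. Thus $P$ has the properties claimed in (b) and (c).

We now construct $X$. The linear forms $z$ and $\theta^{\otimes m}$, for $\theta\in W^\vee$, are $\mathfrak S_m$-invariant and have no common zero on $C$. The invariant forms of degree $d$ therefore define a base-point-free linear system on $P$. By Bertini's theorem, a general such form $\Phi$ cuts out a smooth divisor on $P$, and it does not vanish at the vertex of $C$. Let
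$$Y=\{[w:z:u]:\ [w:z]\in C,\ u^d=\Phi(w,z)\},\qquad X=P\times_CY.$$
Then $X$ is the cyclic cover of $P$ of degree $d$ branched along this smooth divisor. It is smooth and projective, and
$$K_X=\bigl(-(\ell+1)+(d-1)\bigr)\xi=0.$$

The direct image of $\mathcal O_X$ on $P$ is $\bigoplus_{j=0}^{\ell+1}\mathcal O_P(-j\xi)$. The terms with $1\le j\le\ell$ are acyclic, because $P\to B$ is a $\mathbf P^\ell$-bundle. The other two terms are $\mathcal O_P$ and $K_P$. Hence $H^i(X,\mathcal O_X)$ is $\mathbf C$ for $i=0,n$ and vanishes otherwise. So $X$ is a Calabi–Yau manifold.

Finally, $\mathfrak S_m\times\mu_d$ acts on $Y$, with $\mathfrak S_m$ fixing $u$ and $\mu_d$ multiplying it. Since $X\to Y$ is birational, we obtain a homomorphism to $\operatorname{Bir}(X)$. The subgroup $\mathfrak S_{m-1}\times\mu_d$ acts on the fibre product $X$ itself, and $X/\mu_d=P$. ∎

By transfer, pullback gives an $\mathfrak S_{m-1}$-equivariant isomorphism
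$$H^*(P,\Lambda)\cong H^*(X,\Lambda)^{\mu_d}\qquad\text{if } d\in\Lambda^\times. \tag{1}$$
It multiplies the Poincaré pairing by $d$.

**Remark 3.2.** Omitting the $i$-th factor from $B$, instead of the last one, gives a small resolution $X_i$ of $Y$ for each $i$. Its exceptional locus consists of $d$ copies of $\mathbf P(W)^{m-1}$, each with normal bundle $\mathcal O(-1,\dots,-1)^{\oplus\ell}$. Any two of the $X_i$ differ by ordinary $\mathbf P^{\ell-1}$-flops, so [LLW] provides isometric isomorphisms between their motives. The obstructions below concern only the compatibility of such isomorphisms.

## 4. Obstructions to transitivity

We keep the notation of §3. The action of $\mathfrak S_m$ commutes with that of $\mu_d$. In view of (1), the problem is to extend the $\mathfrak S_{m-1}$-module $H^*(P)$ to $\mathfrak S_m$.

**Lemma 4.1.** *Let $\ell=2$ and $m=2s+1$ with $s\ge2$, so that $n=2s+2$. The action of $\mathfrak S_{m-1}$ on $H^n(P,\mathbf R)$ does not extend to an action of $\mathfrak S_m$ preserving the intersection form.*

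*Proof.* Suppose that a finite group preserves a nondegenerate real symmetric form on a space $H$. Diagonalising the form with respect to an invariant inner product gives an invariant orthogonal decomposition $H=H^+\oplus H^-$ into a positive and a negative definite subspace. The modules $H^\pm$ are unique up to isomorphism: given a second such decomposition, projection along $H^\mp$ identifies its summand of sign $\pm$ with $H^\pm$. It therefore suffices to show that one of the two definite parts of $H^n(P,\mathbf R)$ is not the restriction of an $\mathfrak S_m$-module.

Choose an $\mathfrak S_{m-1}$-invariant ample class $\omega$ on $P$. We have the orthogonal Lefschetz decomposition
$$H^n(P,\mathbf R)=\bigoplus_{k=0}^{s+1}\omega^{s+1-k}\,\mathrm{Prim}^{2k}.$$
All classes in $H^{2k}(P)$ have Hodge type $(k,k)$. By the Hodge–Riemann relations, the form is definite of sign $(-1)^k$ on the $k$-th summand.

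By (3.1)(c),
$$[\mathrm{Prim}^{2k}]=[H^{2k}(P)]-[H^{2k-2}(P)]=[A_{2s}^k]-[A_{2s}^{k-3}].$$
Here $A_{2s}^k$ is the permutation module on $k$-element subsets. Write $S_j=S^{(2s-j,j)}$, with $S_j=0$ for $j<0$. Young's rule gives
$$\mathrm{Prim}^{2k}\cong S_k\oplus S_{k-1}\oplus S_{k-2}\quad(k\le s),\qquad \mathrm{Prim}^{2s+2}\cong S_{s-1}.$$
Let $N$ be the definite part of sign $(-1)^{s+1}$, namely the sum over $k=s+1,s-1,s-3,\dots$. It involves only partitions with at most two rows. Its multiplicities of $S_s$, $S_{s-1}$ and $S_{s-2}$ are $0$, $2$ and $1$ respectively.

Suppose that $N=\operatorname{Res}\widetilde N$. The irreducible $\mathfrak S_m$-modules whose restriction contains $S_{s-1}=S^{(s+1,s-1)}$ have shapes
$$(s+2,s-1),\qquad (s+1,s),\qquad (s+1,s-1,1).$$
The second cannot occur in $\widetilde N$, because its restriction contains $S_s$. The third cannot occur, because its restriction contains the three-row shape $(s,s-1,1)$. So the first occurs twice. Its restriction is $S_{s-1}\oplus S_{s-2}$, and hence $S_{s-2}$ occurs at least twice in $N$. This is a contradiction. ∎

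In dimension six, the proof says that the negative part of $H^6(P,\mathbf R)$ consists of one trivial and two standard representations of $\mathfrak S_4$. This seven-dimensional module does not extend to $\mathfrak S_5$.

In positive characteristic no pairing is needed. The following purely algebraic statement is proved in §5.

**Lemma 4.2.** *Let $\mathbf F$ be a field of characteristic $p>0$, and let $\ell\ne p$ be a prime. Put $k=\ell^2$, choose a power $q$ of $p$ with $q\ge2k+1$, and put $m=q+\ell$. Then the $\mathbf F\mathfrak S_{m-1}$-module*
$$U=\bigoplus_{j=0}^{\ell}A_{m-1}^{k-j}$$
*is not the restriction of an $\mathbf F\mathfrak S_m$-module.*

Granting it, we obtain the main result.

**Theorem 4.3.**

*(a) Let $p$ be a prime. Put $i=8$ if $p$ is odd, and $i=18$ if $p=2$. There is a Calabi–Yau manifold $X$ such that, for every ring $\Lambda$ in which $p$ is not invertible, the action of $\operatorname{Aut}(X)$ on $H^i(X,\Lambda)$ does not extend to a $\Lambda$-linear action of $\operatorname{Bir}(X)$. For $p=3$ one can take $\dim X=12$.*

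*(b) For every even $n\ge6$ there is a Calabi–Yau manifold $X$ of dimension $n$ such that the action of $\operatorname{Aut}(X)$ on $H^n(X,\mathbf R)$ does not extend to an action of $\operatorname{Bir}(X)$ by isometries of the Poincaré pairing. The same then holds for $H^n(X,\mathbf Q)$.*

*Proof.* (a) Take $\ell=2$ if $p$ is odd and $\ell=3$ if $p=2$. Then neither $\ell$ nor $d=\ell+2$ is divisible by $p$. Choose $k,q,m$ as in (4.2), so that $i=2k$, and let $X=X_{\ell,m}$. For $p=3$ we can take $q=9$ and $m=11$, which gives $\dim X=12$.

Suppose that the action extends on $H=H^{2k}(X,\Lambda)$. Since $p$ is not invertible, $\Lambda$ has a residue field $\mathbf F$ of characteristic $p$. Through the homomorphism of (3.1), the space
$$V=(H\otimes_\Lambda\mathbf F)^{\mu_d}$$
is an $\mathbf F\mathfrak S_m$-module.

The map $\Lambda\to\mathbf F$ factors through $\Lambda'=\Lambda[1/d]$, and $H\otimes_\Lambda\Lambda'=H^{2k}(X,\Lambda')$ by flatness. Over $\Lambda'$ the $\mu_d$-invariants are the image of an idempotent, so their formation commutes with base change. By (1) and (3.1)(c),
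$$\operatorname{Res}V\cong H^{2k}(P,\Lambda')\otimes_{\Lambda'}\mathbf F\cong U.$$
This contradicts (4.2).

(b) Take $X=X_{2,n-1}$. An isometric extension would make $\mathfrak S_{n-1}$ act by isometries on $H^n(X,\mathbf R)^{\mu_4}\cong H^n(P,\mathbf R)$, extending the action of $\mathfrak S_{n-2}$. This contradicts (4.1). ∎

**Corollary 4.4.** *Let $\Lambda$ be a ring in which some prime is not invertible. There is a birational class of Calabi–Yau manifolds whose K-equivalence class admits no transitive system on cohomology with coefficients in $\Lambda$. In particular, isomorphisms between the Chow motives of K-equivalent manifolds with coefficients in $\Lambda$ cannot be chosen compatibly with composition and with biregular maps.*

*The same statements hold for $\Lambda=\mathbf Q$ or $\mathbf R$ if the isomorphisms are required to preserve the Poincaré pairing.*

*Proof.* A compatible choice on Chow motives induces a transitive system on cohomology. By §1.1, a transitive system gives an action of $\operatorname{Bir}(X)$ of the kind excluded by (4.3). ∎

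Only the finite group $\mathfrak S_m\times\mu_d$ of automorphisms of $Y$ was used. The obstruction is thus already present among the small crepant resolutions of a single variety, which is the setting of (2.1) without the semismallness assumption.

## 5. Proof of (4.2)

Suppose that $V$ is an $\mathbf F\mathfrak S_m$-module with $\operatorname{Res}V\cong U$. We first determine the class of $V$ in $R(\mathfrak S_m)$. We then compute an additive invariant of $V$ in two ways.

Let $R_0\subset R(\mathfrak S_m)$ be the subgroup spanned by the $[M^\lambda]$ with $\lambda_1\ge m-k-1$. Note that $m\ge2k+3$, and that $p$ does not divide $m$.

**Lemma 5.1.** *The class $[V]$ lies in $R_0$.*

*Proof.* The index $m$ of $\mathfrak S_{m-1}$ in $\mathfrak S_m$ is invertible in $\mathbf F$. Hence $V$ is a direct summand of $\operatorname{Ind}\operatorname{Res}V\cong\operatorname{Ind}U$.

The module $U$ is a permutation module. Each of its basis elements is a vector of length $m-1$ with at most $k$ nonzero entries. Its stabiliser is therefore conjugate to a Young subgroup with a block of size at least $m-1-k$. So $\operatorname{Ind}U$ is a direct sum of modules $M^\lambda$ with $\lambda_1\ge m-k-1$.

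By (1.2) and the Krull–Schmidt theorem, $V$ is a direct sum of modules $\mathsf Y^\mu$ with $\mu_1\ge m-k-1$. Their classes lie in $R_0$. ∎

**Lemma 5.2.** *The map $\operatorname{Res}\colon R_0\to R(\mathfrak S_{m-1})$ is injective.*

*Proof.* We have $\operatorname{Res}M^\lambda\cong\bigoplus_iM^{\lambda-e_i}$. Here $i$ runs over the nonzero parts of $\lambda$, and $\lambda-e_i$ is obtained by lowering the $i$-th part by one and reordering.

If $\lambda_1\ge m-k-1$, then $\lambda_1\ge k+2$ and $\lambda_2\le k+1$. So $\lambda-e_1$ needs no reordering: it has first part $\lambda_1-1$, and it determines $\lambda$. For $i>1$, the partition $\lambda-e_i$ has first part $\lambda_1$.

Let $\sum a_\lambda[M^\lambda]$ be a nonzero combination of the generators of $R_0$. Choose $\lambda$ with $a_\lambda\ne0$ and with $\lambda_1$ minimal. The coefficient of $[M^{\lambda-e_1}]$ in the restriction is then $a_\lambda$. The classes $[M^\mu]$ are linearly independent in $R(\mathfrak S_{m-1})$ by (1.2), so the restriction is nonzero. ∎

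Define integers $c_i$ by
$$\sum_{i\ge0}c_it^i=\frac1{1+t+\cdots+t^{\ell-1}}=\frac{1-t}{1-t^\ell}.$$
In particular $c_i=1$ whenever $\ell$ divides $i$.

**Lemma 5.3.** *In $R(\mathfrak S_m)$ we have*
$$[V]=[A_m^{k-1}]+\sum_{j=0}^kc_{k-j}\,[A_m^j]. \tag{2}$$

*Proof.* Sorting vectors by their last entry gives
$$\operatorname{Res}A_m^j\cong\bigoplus_{a=0}^{\ell-1}A_{m-1}^{j-a}.$$
Thus $U\cong A_{m-1}^k\oplus\operatorname{Res}A_m^{k-1}$. Inverting the same relation gives
$$[A_{m-1}^k]=\sum_{j=0}^kc_{k-j}\,[\operatorname{Res}A_m^j].$$
So both sides of (2) restrict to $[U]$.

The left side lies in $R_0$ by (5.1). The right side lies in $R_0$ because, for $j\le k$, a basis vector of $A_m^j$ has at least $m-k$ zero entries. We conclude by (5.2). ∎

Now consider the two disjoint cycles
$$\sigma=(1\ 2\ \cdots\ q),\qquad \tau=(q+1\ \cdots\ q+\ell).$$
Put $Q=\langle\sigma\rangle$ and $Q'=\langle\sigma^p\rangle$. For an $\mathbf F\mathfrak S_m$-module $M$, form the Brauer quotient
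$$M(Q)=M^Q\big/(1+\sigma+\cdots+\sigma^{p-1})M^{Q'}.$$
Since $\tau$ commutes with $\sigma$, it acts on $M(Q)$. The integer
$$\beta(M)=\ell\,\dim M(Q)^\tau-\dim M(Q)$$
is additive on direct sums, so it defines a homomorphism $\beta\colon R(\mathfrak S_m)\to\mathbf Z$.

Let $M=\mathbf F[\Omega]$ be a permutation module. Then $M^Q$ has a basis of orbit sums. Each $Q$-orbit with more than one element splits into $p$ orbits under $Q'$, which $\sigma$ permutes cyclically. A $Q$-fixed point is multiplied by $p=0$ under $1+\sigma+\cdots+\sigma^{p-1}$. The subspace by which we divide is therefore spanned exactly by the sums over the nontrivial orbits, and
$$M(Q)\cong\mathbf F[\Omega^Q]. \tag{3}$$
The identification (3) uses only the action of $Q$, and it is $\tau$-equivariant when $\Omega$ is an $\mathfrak S_m$-set. In that case $\dim M(Q)^\tau$ is the number of $\tau$-orbits in $\Omega^Q$. As $\tau$ has prime order $\ell$, we get
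$$\beta(\mathbf F[\Omega])=(\ell-1)\cdot\#\,\Omega^{\langle\sigma,\tau\rangle}. \tag{4}$$

We first compute $\beta(V)$ directly. Since $Q\subset\mathfrak S_{m-1}$, we have $V(Q)\cong U(Q)$ as vector spaces. A $Q$-fixed basis vector of $A_{m-1}^{k-j}$ is constant on its first $q$ entries. These entries vanish, because $k<q$. The remaining $\ell-1$ entries have sum at most $(\ell-1)^2$. But for $0\le j\le\ell$ we have
$$k-j\ge\ell^2-\ell>(\ell-1)^2.$$
So no basis vector of $U$ is fixed by $Q$. By (3), $V(Q)=0$, and hence
$$\beta(V)=0.$$

We next compute $\beta(V)$ from (2). Let $j\le k$. A basis vector of $A_m^j$ fixed by $\sigma$ and $\tau$ vanishes on its first $q$ entries and takes a constant value $a\in\{0,\dots,\ell-1\}$ on its last $\ell$ entries. By (4),
$$\beta(A_m^j)=\begin{cases}\ell-1&\text{if } j\in\{0,\ell,\dots,(\ell-1)\ell\},\\ 0&\text{otherwise.}\end{cases}$$
The integer $k-1=\ell^2-1$ is not divisible by $\ell$, so the first term of (2) contributes nothing. Therefore
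$$\beta(V)=(\ell-1)\sum_{a=0}^{\ell-1}c_{\ell^2-a\ell}=\ell(\ell-1)\ne0.$$
The two computations contradict each other, so $V$ does not exist. This proves (4.2), and with it (4.3). ∎
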